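\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\maps}{\operatorname{Maps}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Nielsen Realization for arbitrary subgroups]{Nielsen Realization for
arbitrary groups of proper homotopy equivalences of graphs}
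\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algom-Kfir and Bestvina proved that every compact subgroup of the mapping
class group $\maps(X)$ of a locally finite graph is realized by simplicial
automorphisms of an equivalent graph. We determine all subgroups that can be
realized in this way, in terms of their dynamics on the ends of the universal
cover. We also define an Outer space for $\maps(X)$ and prove that the fixed
set of every subgroup is empty or contractible.
\end{abstract}

\maketitle

\section{Introduction}

For a connected locally finite graph $X$, Algom-Kfir and Bestvina \cite{AB}
introduced the Polish group $\maps(X)$ of proper homotopy classes of proper
homotopy equivalences $X\to X$. For a finite graph it is $Out(F_n)$.

\begin{defn}
A subgroup $H<\maps(X)$ is {\it realizable} if there are a locally finite
graph $Y$, a proper homotopy equivalence $X\to Y$, and an action of $H$ on $Y$
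by simplicial automorphisms that induces the inclusion
$H<\maps(X)\cong\maps(Y)$.
\end{defn}

The main theorem of \cite{AB} says that compact subgroups are realizable.
Compactness is far from necessary, as the automorphism group of the trivalent
tree shows. We will give a condition that is both necessary and sufficient.

Let $F$ be the deck group of the universal cover $\tilde X$, and let
$Z=\p\tilde X$ be the space of ends of $\tilde X$. If $Z$ is finite, then $X$
is equivalent to a circle or to a star with finitely many infinite legs, and
all of $\maps(X)$ is realizable. So {\it we assume throughout that $Z$ is
infinite}. The lifts of the elements of a subgroup $H<\maps(X)$ induce a group
$\tilde H<\Homeo(Z)$ with $\tilde H/F=H$, see Section \ref{s:ends}.

Fix a metric on $Z$. For a clopen set $A\subseteq Z$ put
$A^*=Z\smallsetminus A$ and define its {\it size} by
$$s(A)=\min\{\diam A,\ \diam A^*\}.$$

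\begin{defn}
Let $G<\Homeo(Z)$ be any subgroup.
\begin{itemize}
\item $G$ is a {\it convergence group} if every sequence in $G$ has a
subsequence that either converges uniformly to a homeomorphism or {\it
collapses}, i.e.\ converges to a constant uniformly on compact subsets of the
complement of some point.
\item A point $z$ is {\it conical} if there are $g_n\in G$ and $a\neq b$ such
that $g_nz\to a$, while $g_n\to b$ uniformly on compact subsets of
$Z\smallsetminus\{z\}$.
\item A point $z$ is {\it escaping} if for every $\eps>0$ it has a clopen
neighborhood $B$ such that $\diam B<\eps$ and $s(gB)<\eps$ for all $g\in G$.
\end{itemize}
\end{defn}

The first two notions are standard \cite{GM}, and none depends on the metric.
For a group of automorphisms of a locally finite tree, an end is conical when
a ray towards it keeps returning to a compact part of the quotient, and it is
escaping when the ray eventually leaves every compact part.

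In Section \ref{s:outer} we define the {\it Outer space} $\cO(X)$ of marked
metric graphs equivalent to $X$, with an action of $\maps(X)$.

\begin{main}
The following are equivalent for a subgroup $H<\maps(X)$.
\begin{enumerate}[(i)]
\item $H$ is realizable.
\item There are a constant $L$ and a proper homotopy equivalence from $X$ to a
locally finite graph $Y$, with edges of length $1$, such that every element of
$\tilde H$ is induced by an $(L,L)$-quasi-isometry of $\tilde Y$.
\item $\tilde H$ is a convergence group, and every point of $Z$ is conical or
escaping.
\end{enumerate}
If these conditions hold, the fixed set of $H$ in $\cO(X)$ is contractible.
Otherwise it is empty. In particular, $\cO(X)$ is contractible.
\end{main}

Condition (iii) is insensitive to compact errors, which gives the following.

\begin{cor}\label{cocompact}
Let $H_0<H<\maps(X)$ and suppose that $H\subseteq CH_0$ for a compact set
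$C\subseteq\maps(X)$. If $H_0$ is realizable, then so is $H$. In particular,
realizability depends only on the commensurability class of a subgroup.
\end{cor}

The theorem of \cite{AB} is the case $H_0=1$. Its original proof relies on
realization for finite subgroups of $Out(F_n)$ \cite{Cu,Kh,Zi} and on the
relative version of Hensel and Kielak \cite{HK}. Our proof uses neither.

For closed surfaces, Kerckhoff's realization theorem \cite{Ke} is subsumed by
the theorem that discrete convergence groups on the circle are conjugate to
Fuchsian groups \cite{Tu,Ga,CJ}. The implication (iii)$\Rightarrow$(i) is its
counterpart for graphs. Here the convergence property alone does not suffice,
even if all finitely generated subgroups are realizable (Example
\ref{kurosh}). The closest earlier work on Cantor sets is that of Bowditch and
of Gerasimov, see \cite{Bo}. They show that discrete convergence actions are
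geometrically finite under finiteness assumptions on the group, and the
associated trees need not be locally finite. Condition (ii) is modeled on
Markovic's theorem on uniformly quasisymmetric groups \cite{Ma} and on the
theorem of Mosher, Sageev and Whyte on quasi-actions on bushy trees of bounded
valence \cite{MSW}. We need no assumption on the tree, but we obtain a
conjugacy only on the ends.

For finite graphs, Outer space is contractible by \cite{CV}, and so are the
fixed sets of finite groups by \cite{KV,Wh}. For infinite graphs of finite
rank, Udall \cite{Ud} constructed a contractible Outer space from finite
sphere systems. We know of no earlier construction in infinite rank.

\medskip

{\bf Plan of the paper.} In Sections \ref{s:ends} and \ref{s:nested} we
translate the problem to $Z$. A group is realizable exactly when it preserves
a basis of $Z$ made of clopen sets no two of which cross. There we also prove
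(ii)$\Rightarrow$(iii). The implication (i)$\Rightarrow$(ii) is immediate.

In Section \ref{s:uncross} we replace finitely many orbits of clopen sets by a
nested family, without increasing a given weight. This adapts the theory of
cuts of Bergman \cite{Be} and Dicks--Dunwoody \cite{DD}, with crossing numbers
used as in Kr\"on \cite{Kr}. A nested family that merely separates points need
not give a locally finite tree, and the main work is to overcome this. In
Section \ref{s:proof} we choose a weight that vanishes on suitable
neighborhoods of escaping points, and build a nested family that is efficient
for this weight. It covers the conical points by small sets because it
separates points, and the escaping points because it is efficient. Compactness
of $Z$ then reduces it to finitely many orbits, and we repeat at a smaller
scale.

Section \ref{s:outer} treats Outer space, and Section \ref{s:examples}
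contains the proof of Corollary \ref{cocompact} and examples.

\section{The ends of the universal cover}\label{s:ends}

A {\it half-tree} of a tree $T$ is a component $D$ of the complement of an open
edge. Its {\it root} is its vertex on that edge. If $T$ is locally finite, the
sets $\p D$ form a clopen basis of $\p T$. A {\it triple} is a three element
subset of $\p T$. If two of its points lie in $\p D$, then its median lies in
$D$.

The union of the lines in $\tilde X$ is an invariant subtree whose
complementary components are bounded. After a proper deformation retraction we
may therefore assume that $X$ has no vertices of valence 1. Each
$1\neq\gamma\in F$ translates an axis in $\tilde X$. Since $Z$ is infinite, the
attracting end of $\gamma$ is not isolated, so its small clopen neighborhoods
have infinite $\gamma$-orbits. In particular $F$ acts faithfully on $Z$.

\begin{lemma}\label{dictionary}
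Let $F$ act freely on locally finite trees $T,T'$ with infinitely many ends.
\begin{enumerate}[(a)]
\item An equivariant map $T\to T'$, or an equivariant homotopy, is proper if
and only if it is proper on the quotients.
\item Equivariant proper maps $T\to T'$ that agree on $\p T$ are equivariantly
properly homotopic.
\item If $T,T'$ have no vertices of valence 1, every equivariant homeomorphism
$g:\p T\to\p T'$ is induced by a lift of a proper homotopy equivalence
$T/F\to T'/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi$ be the map or homotopy and let $K\subset T'$ be compact. The
image of $\phi^{-1}(K)$ in the quotient is the preimage of the image of $K$.
So if $\phi$ is proper, the quotient map is too. Conversely, if the quotient
map is proper, then $\phi^{-1}(K)\subseteq FK'$ with $K'$ compact, and only
finitely many translates of $\phi(K')$ meet $K$.

(b) The straight line homotopy is equivariant. Since half-trees are convex, it
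extends continuously to the ends, so it is proper.

(c) The tree $T$ is a union of segments joining consecutive branch vertices
and of {\it terminal rays} joining a branch vertex to an isolated end. For each
branch vertex $v$ choose, equivariantly, a triple $\theta_v$ with median $v$.
Let $\phi(v)$ be the median of $g\theta_v$. Extend $\phi$ linearly over the
segments, and send the terminal ray from $v$ to $z$ isometrically onto the ray
from $\phi(v)$ to $gz$.

Let $D\subset T$ and $D'\subset T'$ be half-trees with $g\p D\subseteq\p D'$,
and suppose that the root of $D$ is a branch vertex. For every branch vertex
$v\in D$, two points of $\theta_v$ lie in $\p D$. So $\phi(v)\in D'$, and by
convexity $\phi(D)\subseteq D'$. Hence $g$ extends $\phi$ continuously at the
nonisolated ends. This is clear at the isolated ends, so $\phi$ is proper. Do
the same for $g^{-1}$ and apply (a) and (b).
\end{proof}

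A lift of a proper homotopy equivalence is equivariant once the deck groups
are identified by the induced isomorphism. By (a) it induces a homeomorphism
of the spaces of ends, and this is unchanged by lifting a proper homotopy. For
$H<\maps(X)$ let $\tilde H<\Homeo(Z)$ consist of the homeomorphisms induced by
all lifts of representatives of elements of $H$. Such a homeomorphism
determines the automorphism of $F$ by conjugation. By (b) it therefore
determines the element of $H$, and we have an exact sequence
$$1\to F\to\tilde H\to H\to 1.$$

The next lemma is all we need from the topology of $\maps(X)$. For a finite
subgraph $K$ there is an open subgroup $U_K$, each of whose elements has a
representative that is the identity on $K$ and maps $X\smallsetminus K$ to
itself. These subgroups form a neighborhood basis of the identity
\cite[Section 4.1]{AB}.

\begin{lemma}\label{lift}
A convergent sequence in $\maps(X)$ lifts to a convergent sequence in
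$\Homeo(Z)$.
\end{lemma}

\begin{proof}
We may assume that the limit is the identity and that the $n$th term lies in
$U_{K_n}$, where the $K_n$ exhaust $X$. Take representatives $f_n$ as above and
lifts $\tilde f_n$ fixing a base vertex. Let $e$ be an edge of $\tilde X$ with
midpoint $m$. For large $n$ the map $\tilde f_n$ fixes $e$ pointwise, and
$\tilde f_n^{-1}(m)\subseteq Fm$. Since $f_n$ is injective on $\pi_1$, we get
$\tilde f_n^{-1}(m)=\{m\}$, so $\tilde f_n$ preserves both sides of $m$. Thus
every clopen subset of $Z$ is preserved for all large $n$.
\end{proof}

\section{Nested bases}\label{s:nested}

The {\it sides} of a subset $A$ of a given set are $A$ and its complement
$A^*$. The {\it corners} of $A,B$ are the four intersections of a side of $A$
with a side of $B$. The corners $A\cap B$ and $A^*\cap B^*$ are {\it
opposite}, and so are the other two. We say that $A,B$ {\it cross} if all
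corners are nonempty, and that they are {\it nested} otherwise.

A clopen subset of $Z$ is {\it essential} if each side has at least two
points. Other clopen sets cross nothing. A {\it family} is a collection of
nonempty proper clopen subsets of $Z$ that is closed under complements. It is
{\it nested} if no two members cross, and {\it $G$-finite} if it is a finite
union of $G$-orbits. A {\it nested basis} is a nested family that is a basis
for the topology. Partitions of $Z$ will be finite and clopen, and their
elements are called {\it pieces}.

\begin{lemma}\label{partition}
A nested basis $\cE$ contains partitions of arbitrarily small mesh. If
$\cQ\subset\cE$ is a partition, then every $A\in\cE$ is a union of pieces or
has a side contained in a piece.
\end{lemma}

\begin{proof}
Take a finite cover by members of $\cE$ so small that no two cover $Z$. Any two
of them are disjoint or comparable, so the maximal ones form a partition. If a
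piece $Q$ meets both sides of $A$, then by nestedness $Q^*$ misses one side of
$A$.
\end{proof}

\begin{lemma}\label{tree}
A nested basis $\cE$ determines a locally finite tree $T$ without vertices of
valence 1, with $\p T=Z$, such that $\cE$ is the set of boundaries of
half-trees. Each essential member of $\cE$ comes from exactly one half-tree.
The stabilizer of $\cE$ in $\Homeo(Z)$ acts on $T$, inducing the given action
on $Z$.
\end{lemma}

\begin{proof}
Let $\cQ\subset\cE$ be a partition with at least three pieces. The members of
$\cE$ that are unions of pieces form a nested system of subsets of the finite
set $\cQ$, including all singletons. So they are the oriented edges of a unique
finite tree $T_\cQ$ with set of leaves $\cQ$ and no vertices of valence 2. By
Lemma \ref{partition}, refining $\cQ$ only attaches finite trees at the leaves.
The union of all $T_\cQ$ is therefore a locally finite tree with oriented edge
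set $\cE$. Its ends are the nonisolated points of $Z$ and its leaves are the
isolated points. Attach a ray to each leaf to obtain $T$. The construction is
natural in $\cE$.
\end{proof}

\begin{prop}\label{translate}
A subgroup $H<\maps(X)$ is realizable if and only if $\tilde H$ preserves a
nested basis.
\end{prop}

\begin{proof}
If $H$ is realized on $Y$, take the nonempty proper boundaries of half-trees of
$\tilde Y$. Conversely, an invariant nested basis gives an action of $\tilde H$
on the tree $T$ of Lemma \ref{tree}. An element that fixes a point of $T$ has
finite orbits on edges, hence on clopen subsets of $Z$. So $F$ acts freely, and
$H=\tilde H/F$ acts on $Y=T/F$. By Lemma \ref{dictionary}, the identity of $Z$
is induced by a proper homotopy equivalence $X\to Y$ that carries each element
of $H$ to the class of the corresponding automorphism.
\end{proof}

We finish this section with the proof of (ii)$\Rightarrow$(iii).

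\begin{prop}
Let $T$ be a locally finite tree with $\p T=Z$. Suppose that every element of
$G<\Homeo(Z)$ is induced by an $(L,L)$-quasi-isometry of $T$. Then $G$ is a
convergence group and every point is conical or escaping.
\end{prop}

\begin{proof}
Fix a vertex $x_0$. Let $g_n\in G$ be induced by quasi-isometries $\phi_n$ of
the vertex set. By the Morse lemma, the $\phi_n$ take geodesics uniformly close
to geodesics. If $\phi_n(x_0)$ is bounded, a subsequence converges pointwise to
a quasi-isometry, and then the boundary maps converge uniformly. Otherwise
choose $y_n$ with $d(\phi_n(y_n),x_0)\leq L$, and pass to a subsequence with
$y_n\to r\in Z$ and $\phi_n(x_0)\to b\in Z$. For $y$ in a compact subset of
$Z\smallsetminus\{r\}$, the ray from $y_n$ to $y$ passes boundedly close to
$x_0$. So the ray from $x_0$ to $g_ny$ passes boundedly close to
$\phi_n(x_0)$. Thus $g_n\to b$ uniformly on that compact set.

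Now suppose that $z$ is not escaping. Let $e_n$ be the $n$th edge of the ray
from $x_0$ to $z$, and let $B_n\ni z$ be the set of ends beyond it. There are
$\eps>0$ and $g_n\in G$ with $s(g_nB_n)\geq\eps$ for large $n$. So on each side
of $e_n$ there is a line whose $\phi_n$-image passes boundedly close to $x_0$.
It follows that $y_n$ is boundedly close to both sides of $e_n$, hence to
$e_n$. Therefore $\phi_n(x_0)$ is unbounded and $r=z$. Pass to a subsequence
with $g_nz\to a$. The ray from $\phi_n(x_0)$ to $g_nz$ passes boundedly close
to $x_0$, so $a\neq b$ and $z$ is conical.
\end{proof}

\section{Uncrossing}\label{s:uncross}

In this section $G<\Homeo(Z)$ is a convergence group.

\subsection{Crossing numbers}

For a collection $\cW$ of sets, let $c_\cW(A)$ be the number of its members
that cross $A$.

\begin{lemma}\label{null}
Let $\cW$ be a $G$-finite family and $\eps>0$. Only finitely many members of
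$\cW$ have size at least $\eps$. Consequently $c_\cW(A)<\infty$ for every
clopen set $A$.
\end{lemma}

\begin{proof}
Suppose that the sets $g_nW$ are distinct and have size at least $\eps$. Along
a convergent subsequence of $g_n$ they would be eventually constant. Along a
collapsing subsequence the images of one side of $W$ would have diameter
tending to 0. Both are impossible. Finally, a set that crosses $A$ has size at
least $d(A,A^*)$.
\end{proof}

The next two lemmas are forms of the usual corner arguments \cite{Be,DD,Kr}.
They hold for subsets of any set.

\begin{lemma}\label{corner}
Suppose that $A,B$ cross, and let $C,C'$ be opposite corners. A set $W$ crosses
at most as many of $C,C'$ as it does of $A,B$. Hence, when these numbers are
finite,
$$c_\cW(C)+c_\cW(C')\leq c_\cW(A)+c_\cW(B),$$
and the inequality is strict if $A\in\cW$ or $B\in\cW$.
\end{lemma}

\begin{proof}
If $W$ is nested with $A$, then a side of $W$ lies in a side of $A$, so it
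misses one of $C,C'$. The same holds for $B$. Suppose that $W$ is nested with
both. The sides of $W$ just found are the same, since otherwise a side of $A$
and a side of $B$ would cover the whole set. So a side of $W$ lies in a corner,
and $W$ crosses no corner. For strictness, note that $A$ crosses $B$ but
neither $C$ nor $C'$, and symmetrically for $B$.
\end{proof}

\begin{lemma}\label{square}
Suppose that $A,E$ cross. Let $\nu$ take values in a totally ordered abelian
group, with $\nu(C)+\nu(C')\leq\nu(A)+\nu(E)$ for both pairs of opposite
corners. Assume that each side of $E$ contains a corner with $\nu\geq\nu(E)$.
Then some side of $A$ is a union of two corners with $\nu\leq\nu(A)$. If the
inequalities for opposite corners are both strict, the conclusion holds with
$\nu<\nu(A)$.
\end{lemma}

\begin{proof}
Call a corner {\it low} if $\nu\leq\nu(A)$, or in the strict case if
$\nu<\nu(A)$. Choose corners $C_1\subset E$ and $C_2\subset E^*$ with
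$\nu(C_i)\geq\nu(E)$. Their opposites are low. If $C_1,C_2$ lie on the same
side of $A$, their opposites make up the other side. Otherwise they are
opposite to each other, so both are low and $\nu(E)\leq\nu(A)$. Then one of the
other two corners is low as well, and any three corners contain a side of $A$.
\end{proof}

\subsection{Uncrossing with a weight}

Fix a $G$-finite family $\cW_0$ and put $\mu=c_{\cW_0}$. For a collection $\cF$
of clopen sets and $k\geq0$, let $\langle\cF\rangle_k$ be the smallest
collection of clopen sets such that
\begin{itemize}
\item it contains $\emptyset$ and the members of $\cF$ with $\mu\leq k$,
\item it is closed under complements, and
\item it contains $A\sqcup A'$ whenever it contains the disjoint sets $A,A'$
and $\mu(A\sqcup A')\leq k$.
\end{itemize}
This collection increases with $\cF$ and with $k$, and it is invariant if $\cF$
is.

\begin{prop}\label{uncross}
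Let $\cE$ be a $G$-finite family. Let $A_1,\dots,A_m$ be clopen sets that have
$\mu\leq k$ and cross no member of $\cE$. Then there is a $G$-finite nested
family $\cF$ with $A_1,\dots,A_m\in\langle\cF\rangle_k$, whose members have
$\mu\leq k$ and cross no member of $\cE$.
\end{prop}

\begin{proof}
Inessential sets cross nothing, so we may assume that the $A_i$ are essential.
Let $\cW$ be the $G$-finite family consisting of the essential members of
$\cW_0\cup\cE$ and the translates of the sets $A_i$ and $A_i^*$.

\medskip
{\bf Step 1.} We pass to cuts in a connected graph. Each pair
$\{W,W^*\}\subset\cW$ divides the set of triples of $Z$ in two, according to
which side contains two of the three points. By Lemma \ref{null}, only finitely
many such walls separate two given triples. Two members of $\cW$ intersect
exactly when some triple has two points in each.

We use the standard properties of the cube complex dual to a space with walls
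\cite{Sa,Ni,CN}. Its 1-skeleton is a connected graph $\Gamma$ on which $G$
acts. A vertex is a choice of one side from each pair $\{W,W^*\}$ such that any
two chosen sides intersect and all but finitely many agree with the choices of
a fixed triple. Two vertices are adjacent if they differ on exactly one pair.
Let $\hat W$ be the set of vertices that choose $W$. An intersection
$\hat W_1\cap\dots\cap\hat W_r$ is nonempty if and only if the $W_i$ intersect
pairwise, and then it spans a connected subgraph. In particular $\hat W,\hat
W'$ cross if and only if $W,W'$ do.

For a set $C$ of vertices let $\delta C$ be the set of edges joining $C$ to
$C^*$. Call $C$ a {\it cut} if $\delta C$ is finite, and a {\it tight} cut if
in addition both sides are nonempty and connected. The endpoints of an edge of
$\delta\hat W$ choose, from each other pair nested with $W$, the unique side
that meets both $W$ and $W^*$. So the edge is determined by the choices on the
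finitely many pairs that cross $W$. Thus every $\hat W$ is a tight cut, and
$\Gamma$ has finitely many orbits of edges.

Given a cut $C$, choose $W_1,\dots,W_r$ with
$\delta C\subseteq\bigcup\delta\hat W_i$. For $z\in Z$ take the sides of the
$W_i$ that contain $z$, and intersect the corresponding sets of vertices. The
result is nonempty, connected and spans no edge of $\delta C$, so it lies in
$C$ or in $C^*$. In the first case we put $z\in\pi(C)$. Adding more $W_i$ does
not change the answer. Hence $\pi$ is an equivariant homomorphism from the
Boolean algebra of cuts to that of clopen sets, and $\pi(\hat W)=W$. In
particular $\pi$ takes nested pairs to nested pairs.

\medskip
{\bf Step 2.} We define a complexity for cuts. In a connected graph, an edge
$e$ lies in $\delta D$ for only finitely many tight cuts $D$ with
$|\delta D|=n$ \cite{TW}. Indeed, if $e$ separates, then $\delta D=\{e\}$.
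Otherwise $\delta D$ meets a fixed path that joins the endpoints of $e$ and
avoids $e$, and we apply induction on $n$ to the graph with $e$ deleted. So in
$\Gamma$ the tight cuts with $n$ edges form finitely many orbits.

Let $C$ be a cut and let $K$ be a finite connected subgraph containing $\delta
C$. If $D$ is tight and $\delta D$ has no edge in $K$, then one side of $D$ is
connected and disjoint from $K$, so $D$ is nested with $C$. Hence the number
$c_n(C)$ of tight cuts with $n$ edges that cross $C$ is finite. So is the
number $\hat\mu(C)$ of $W\in\cW_0\cap\cW$ for which $\hat W$ crosses $C$. By
Step 1,
\begin{equation}\label{down}
\mu(\pi C)\leq\hat\mu(C),\qquad \hat\mu(\hat A_i)=\mu(A_i)\leq k.
\end{equation}
Put
$$\nu(C)=\big(\hat\mu(C),\ |\delta C|,\ c_1(C),\ c_2(C),\ \dots\big),$$
and order such sequences lexicographically. The function $\nu$ is invariant
under $G$ and under complements. Every coordinate satisfies the inequality of
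Lemma \ref{corner}. For $|\delta C|$ this is checked edge by edge. If one of
the two crossing cuts is tight with $n$ edges, the inequality is strict for
$c_n$, and therefore strict for $\nu$.

\medskip
{\bf Step 3.} We decompose the cuts $\hat A_i$. A nonempty proper cut is {\it
admissible} if it is nested with $\hat E$ for all $E\in\cE\cap\cW$. The $\hat
A_i$ are admissible, and by Lemma \ref{corner} so are the corners of crossing
admissible cuts. An admissible cut is {\it reducible} if one of its sides is a
disjoint union of two admissible cuts with smaller $\nu$.

An admissible cut $C$ that is not tight is reducible. To see this, replace $C$
by $C^*$ if necessary and write $C=C'\sqcup C''$, where $C',C''$ are nonempty
and no edge joins them. Then $|\delta C'|,|\delta C''|<|\delta C|$. If $\hat W$
is nested with $C$, then one of its sides lies in $C^*$ or, being connected, in
$C'$ or in $C''$. So $\hat W$ is nested with $C'$ and $C''$. These cuts are
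thus admissible and have $\hat\mu\leq\hat\mu(C)$.

Irreducible admissible cuts are therefore tight. They are pairwise nested: if
two of them crossed, the strict form of Lemma \ref{square} would show that one
is reducible.

Starting with the $\hat A_i$, repeatedly replace each reducible cut by two cuts
as in the definition. Use the decomposition just described whenever the cut is
not tight. Suppose that this process had an infinite branch. Along it the pair
$(\hat\mu(C),|\delta C|)$ does not increase, so it is eventually constant. From
then on all cuts are tight and have the same number of edges, so $\nu$ takes
finitely many values. But $\nu$ decreases strictly. By K\"onig's lemma, the
process ends with finitely many irreducible cuts.

Let $\cF$ consist of the translates of their $\pi$-images and the complements
of these, omitting $\emptyset$ and $Z$. This family is nested and its members
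cross no member of $\cE$. All cuts in the process have $\hat\mu\leq k$.
Applying $\pi$ to the decompositions and using \eqref{down} gives the remaining
assertions.
\end{proof}

\section{Proof of the realization criterion}\label{s:proof}

We now prove (iii)$\Rightarrow$(i). Let $G<\Homeo(Z)$ be a convergence group
for which every point is conical or escaping.

\begin{prop}\label{cover}
Let $\cE_0$ be a $G$-finite nested family, possibly empty, and let $\cP$ be a
partition with at least four pieces. Call a set {\rm small} if it lies in a
piece of $\cP$. Then $\cE_0$ is contained in a $G$-finite nested family whose
small members cover $Z$.
\end{prop}

\begin{proof}
Let $\cW_0$ consist of $\cE_0$ and all translates of nonempty proper unions of
pieces of $\cP$, and put $\mu=c_{\cW_0}$. Let $\cN$ be the collection of clopen
sets that cross no member of $\cE_0$. It contains every set with $\mu=0$, and
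by Lemma \ref{corner} it contains the corners of any two crossing members. Call
$E\in\cN$ {\it thin} if neither side of $E$ is a disjoint union of two members
of $\cN$ with $\mu<\mu(E)$.

\medskip
{\bf Step 1.} {\it Let $\cE$ be a $G$-finite nested family of thin sets, and
let $A\in\cN$ have $\mu(A)\leq k$. Then there is a $G$-finite nested family
$\cE'\supseteq\cE$ of thin sets with $A\in\langle\cE'\rangle_k$.}

We use induction on $k$. Suppose that $A$ crosses some $E\in\cE$. Since $E$ is
thin, Lemma \ref{square} applies with $\nu=\mu$. So a side of $A$ is a union of
two corners with $\mu\leq k$. These lie in $\cN$. Since $c_\cE(E)=0$, Lemma
\ref{corner} shows that each has smaller $c_\cE$ than $A$. Repeating this, we
find $A_1,\dots,A_m\in\cN$ that have $\mu\leq k$, cross no member of $\cE$, and
satisfy $A\in\langle A_1,\dots,A_m\rangle_k$.

Apply Proposition \ref{uncross} to these sets and the family $\cE_0\cup\cE$. We
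obtain a $G$-finite nested family $\cF\subset\cN$ with
$A\in\langle\cF\rangle_k$, whose members have $\mu\leq k$ and cross no member
of $\cE$. Add the thin members of $\cF$ to $\cE$. If $k=0$, all members are
thin and we are done.

Otherwise choose representatives of the finitely many orbits of members of
$\cF$ that are not thin. Each has a side $B'\sqcup B''$ with $B',B''\in\cN$ and
$\mu(B'),\mu(B'')\leq k-1$. Apply the inductive hypothesis to these finitely
many sets $B',B''$ in turn, enlarging the family each time. The final family
$\cE'$ satisfies $\cF\subseteq\langle\cE'\rangle_k$, and so
$A\in\langle\cE'\rangle_k$.

\medskip
{\bf Step 2.} Enumerate the countable set $\cN$ and apply Step 1 to each member
in turn, starting with the empty family. The union is an invariant nested
family $\cE_\infty\subset\cN$ such that
\begin{equation}\label{efficient}
A\in\langle\cE_\infty\rangle_{\mu(A)}\qquad\text{for all }A\in\cN.
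\end{equation}
If a clopen set $A$ crosses $E\in\cE_0$, then $A\cap E$ and $A\cap E^*$ have
smaller $c_{\cE_0}$ than $A$. So every clopen set is a finite union of members
of $\cN$. By \eqref{efficient}, $\cE_\infty$ separates the points of $Z$. Let
$O$ be the union of the small members of $\cE_\infty$.

\medskip
{\bf Step 3.} {\it Conical points lie in $O$.} Let $z,g_n,a,b$ be as in the
definition, and let $P$ be the piece containing $z$. Choose $E\in\cE_\infty$
with $a\in E$ and $b\notin E$. For large $n$ we have $g_nz\in E$ and
$g_nP^*\subseteq E^*$. Thus $z\in g_n^{-1}E\subseteq P$.

\medskip
{\bf Step 4.} {\it Escaping points lie in $O$.} First, a set $B$ with
$\mu(B)=0$ has a small side. Otherwise there are pieces $P_1\neq P_2$ meeting
$B$ and pieces $P_3\neq P_4$ meeting $B^*$. A graph with two edges and no loops
is bipartite, so some union of pieces separates $P_1$ from $P_2$ and $P_3$ from
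$P_4$. This union crosses $B$, a contradiction. The small side is unique,
because $\cP$ has at least four pieces.

We claim that the small side of every $B\in\langle\cE_\infty\rangle_0$ lies in
$O$. This holds for $\emptyset$ and for the members of $\cE_\infty$ with
$\mu=0$, and it is preserved by complements. Suppose that $B=B'\sqcup B''$,
that all three sets have $\mu=0$, and that the claim holds for $B',B''$. If $B$
is small, so are $B'$ and $B''$, and $B\subseteq O$. Suppose that $B^*$ is
small. Three small sets cannot cover $Z$, so one of $B',B''$, say $B'$, is not
small. Then $B^*\subseteq(B')^*\subseteq O$. This proves the claim.

Choose $\eps>0$ so that sets of diameter less than $\eps$ are small, and so
that $d(W,W^*)\geq\eps$ for $W$ in a finite set of orbit representatives of
$\cW_0$. An escaping point has a small clopen neighborhood $B$ all of whose
translates have size less than $\eps$. These translates cross none of the
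representatives, so $\mu(B)=0$. By \eqref{efficient} and the claim,
$B\subseteq O$.

\medskip
We have shown that $O=Z$. By compactness, finitely many small members of
$\cE_\infty$ cover $Z$. Add their translates and the complements of these to
$\cE_0$. The result is nested because $\cE_\infty\subset\cN$.
\end{proof}

Apply Proposition \ref{cover} repeatedly, with partitions whose mesh tends to
0. The union of the resulting increasing sequence of families is a
$G$-invariant nested basis. For $G=\tilde H$, Proposition \ref{translate} shows
that $H$ is realizable. Thus (i), (ii) and (iii) are equivalent.

\section{Outer space}\label{s:outer}

Consider functions $\ell$ from the essential clopen subsets of $Z$ to
$[0,\infty)$ with $\ell(A)=\ell(A^*)$. Let $\cE_\ell$ consist of the sets with
$\ell(A)>0$, the singletons of isolated points, and the complements of these
singletons. Let $\cO$ be the space of those $\ell$ for which $\cE_\ell$ is a
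nested basis, with the topology of pointwise convergence. The group $\Homeo(Z)$
acts on $\cO$.

For $\ell\in\cO$ let $T_\ell$ be the tree given by Lemma \ref{tree}. An
essential $A\in\cE_\ell$ corresponds to an edge $e_A$, which we also call
essential and to which we assign length $\ell(A)$. The other edges lie on
terminal rays and have length 1.

\begin{defn}
The {\it Outer space} $\cO(X)$ is the fixed set $\cO^F$.
\end{defn}

By the proof of Proposition \ref{translate}, a point of $\cO(X)$ is a graph
$T_\ell/F$, marked by a proper homotopy equivalence from $X$, with a length on
each segment between branch vertices. For finite $X$ this is the
unprojectivized space of Culler and Vogtmann. The group $\maps(X)$ acts on
$\cO(X)$, and the fixed set of $H$ is $\cO^{\tilde H}$. By Proposition
\ref{translate} it is nonempty exactly when $H$ is realizable, since we may
give all edges length 1. The rest of the Main Theorem therefore follows from
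the next statement.

\begin{thm}
For every $G<\Homeo(Z)$ the fixed set $\cO^G$ is empty or contractible.
\end{thm}

The deformation below is a variant of Skora's, see \cite{GL}, and is also
related to Hatcher's surgery flow \cite{Ha}. Informally, we take one copy of
$T_\ell$ for each vertex of a reference tree, glue adjacent copies along balls
of radius $t$, and let $t$ decrease from $\infty$ to 0. Since there is no
cocompact action, we must check that local finiteness persists and that the
deformation is continuous. We do this by describing it in terms of clopen sets.

\begin{proof}
Fix $\omega\in\cO^G$, put $R=T_\omega$, and let $\ell\in\cO^G$.

\medskip
{\bf Step 1.} We assign a center in $T_\ell$ to each essential edge $e$ of $R$.
Let $\Theta_e$ be the set of triples whose median in $R$ is an endpoint of $e$.
Distances between points of such a triple are bounded below. So a sufficiently
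fine partition $\cQ\subset\cE_\ell$ puts them in distinct pieces, and these
pieces determine the median in $T_\ell$. The set $M_\ell(e)$ of these medians
is therefore finite. Let $o_\ell(e)$ be the midpoint of a longest segment
joining two of its points. It is independent of the segment, since for all
$y\in T_\ell$
\begin{equation}\label{center}
d(y,o_\ell(e))=\max_{m\in M_\ell(e)}d(y,m)-\tfrac12\diam M_\ell(e).
\end{equation}
If $e$ lies in a half-tree $D\subset R$, every triple in $\Theta_e$ has two
points in $\p D$. So if $\p D\subseteq A$ for an essential $A\in\cE_\ell$, then
$o_\ell(e)$ lies in the half-tree of $T_\ell$ with boundary $A$.

\medskip
{\bf Step 2.} We define a function $\ell_t$ for $t\in[0,\infty]$. Let
$A\in\cE_\ell$ be essential and let $p$ be an interior point of $e_A$. The {\it
positive} side of $p$ is the one whose set of ends is $A$. Label an essential
edge $e$ of $R$ by $+$ or $-$ if $d(p,o_\ell(e))>t$, according to the side of
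$p$ that contains $o_\ell(e)$. Label all other edges of $R$ by 0. A {\it block}
is a component of the subgraph formed by all vertices and the edges labeled 0.

For a block $\kappa$ define $B=B(A,p,\kappa)\subseteq Z$ as follows. Read the
labels along a ray from a vertex of $\kappa$ to $z$. Then $z\in B$ if the first
nonzero label is $+$, or if all labels are 0 and $z\in A$. Replacing $A$ by
$A^*$ replaces $B$ by $B^*$.

Say that a set is {\it constant} on $U\subseteq Z$ if it contains $U$ or misses
$U$. By Step 1, a half-tree $D\subset R$ with $\p D\subseteq A$ has no label
$-$, and one with $\p D\subseteq A^*$ has no label $+$. Hence
\begin{equation}\label{constant}
\text{if $A$ is constant on $\p D$, then so is $B(A,p,\kappa)$.}
\end{equation}
Choose a combinatorial ball $R_A\subset R$, depending only on $A$, so large
that $A$ is constant on the boundary of each half-tree hanging from a leaf of
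$R_A$. A block that misses $R_A$ gives $B=\emptyset$ or $B=Z$. The other blocks
correspond to the components of the 0-subgraph of $R_A$. The sets they give are
unions of boundaries of the hanging half-trees, and they depend only on $A$ and
the labels on $R_A$. In particular these sets are clopen, and only finitely
many occur for each $A$.

For an essential clopen set $B$ put
\begin{equation}\label{flow}
\ell_t(B)=\sum_{A:\ \ell(A)>0}\ \int_{e_A}
\#\{\kappa : B(A,p,\kappa)=B\}\,dp .
\end{equation}
To see that this is finite, partition $Z$ into boundaries of half-trees of $R$
of diameter less than $s(B)$. Let $\eta>0$ be a Lebesgue number for this
partition; it does not depend on $\ell$. If $s(A)<\eta$, then $A$ is constant
on the complement of a piece. By \eqref{constant} all the sets $B(A,p,\kappa)$
then have size less than $s(B)$. So only sets with $s(A)\geq\eta$ contribute,
and by Lemma \ref{partition} there are finitely many of them in $\cE_\ell$.

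The function $\ell_t$ is invariant under $G$ and under complements. For
$t=\infty$ there is a single block and it gives $A$, so $\ell_\infty=\ell$.

\medskip
{\bf Step 3.} We show that $\ell_t\in\cO$. Consider $B=B(A,p,\kappa)$ and
$B'=B(A',p',\kappa')$. After taking complements we may assume that the positive
side of $p$ is contained in that of $p'$. Then $A\subseteq A'$, and the
$p$-label of every edge is at most its $p'$-label in the order $-<0<+$. If
$\kappa$ and $\kappa'$ share a vertex, reading rays from that vertex gives
$B\subseteq B'$.

If they are disjoint, consider the path from $\kappa$ to $\kappa'$. Its first
edge has nonzero $p$-label, so $B$ is constant on the set of ends beyond that
edge. Likewise $B'$ is constant on the set of ends behind the last edge. These
two sets cover $Z$, so $B$ and $B'$ are nested. Thus $\cE_{\ell_t}$ is nested.

Now let $z$ be a nonisolated point, and let $D\subset R$ be a half-tree with
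$\p D$ essential and $z\in\p D$. Choose $A\in\cE_\ell$ with $z\in A\subseteq\p
D$; it is essential. Choose $y\notin\p D$, and for $p$ interior to $e_A$ read
the labels on the line in $R$ from $y$ to $z$. There is no $+$ near $y$ and no
$-$ near $z$. If a $+$ occurs, let $\kappa$ be the block just before the first
one. Otherwise let $\kappa$ be the block containing a ray of this line towards
$z$. In both cases $B(A,p,\kappa)$ contains $z$ but not $y$. By
\eqref{constant} it lies in $\p D$, and so it is essential. Only finitely many
sets arise as $p$ varies, so $\ell_t$ is positive on one of them. Hence
$\cE_{\ell_t}$ is a basis.

\medskip
{\bf Step 4.} We show that $(\ell,t)\mapsto\ell_t$ is continuous. Fix $B$ and
$\ell$, and take a partition $\cQ\subset\cE_\ell$ of mesh less than $\eta$. The
points $\ell'$ with $\cQ\subset\cE_{\ell'}$ form a neighborhood of $\ell$. On
it, by Lemma \ref{partition}, only unions $A$ of pieces contribute to
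\eqref{flow}. So it suffices to treat the term of a single $A$. Its integrand
is at most the number of vertices of $R_A$. If $\ell(A)=0$, the term therefore
tends to 0 as $\ell'\to\ell$, uniformly in $t$.

Suppose that $\ell(A)>0$. For $\ell'$ near $\ell$, let $u,u'$ be the negative
and positive endpoints of $e_A\subset T_{\ell'}$. For an essential edge
$e\subset R_A$ put
$$\xi_e=\frac{d(u,o_{\ell'}(e))^2-d(u',o_{\ell'}(e))^2+\ell'(A)^2}
{2\ell'(A)}.$$
This is the signed distance from $u$ to $o_{\ell'}(e)$. If $p$ is at distance
$x$ from $u$, the label of $e$ is $+$ when $\xi_e-x>t$, it is $-$ when
$\xi_e-x<-t$, and it is 0 otherwise. The term is thus a continuous function of
$t\in[0,\infty]$, $\ell'(A)$ and the finitely many numbers $\xi_e$.

Refine $\cQ$ within $\cE_\ell$ so that it separates the points of every triple
in $\Theta_e$, and shrink the neighborhood accordingly. The distance between
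two of the points $u$, $u'$ and the medians of these triples is then a sum of
coordinates $\ell'(C)$. The sum runs over a finite set of unions $C$ of pieces
that does not depend on $\ell'$, and only finitely many different sums occur.
By \eqref{center}, $\xi_e$ is continuous in $\ell'$.

\medskip
{\bf Step 5.} Let $t=0$. Unless $p$ is one of the countably many centers, all
essential edges of $R$ have nonzero labels. A block is then a branch vertex $v$
together with the terminal rays at $v$, and $B(A,p,\kappa)$ is constant on the
set of ends in each direction at $v$. So it crosses no member of $\cE_\omega$.
Hence $\cE_{\ell_0}\cup\cE_\omega$ is nested, and
$(1-\tau)\ell_0+\tau\omega\in\cO^G$ for $\tau\in[0,1]$. Letting $t$ go from
$\infty$ to 0 and then following this segment contracts $\cO^G$ to $\omega$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Compact extensions and examples}\label{s:examples}

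\begin{proof}[Proof of Corollary \ref{cocompact}]
We check that (iii) passes from $H_0$ to $H$. By compactness of $C$ and Lemma
\ref{lift}, every sequence in $\tilde H$ has a subsequence of the form
$g_n=c_nh_n$, where $h_n\in\tilde H_0$ and $c_n$ converges in $\Homeo(Z)$. If
$h_n$ converges or collapses, so does $g_n$. Thus $\tilde H$ is a convergence
group.

Points that are conical for $\tilde H_0$ are conical for $\tilde H$. Let $z$ be
escaping for $\tilde H_0$, and choose clopen neighborhoods $B_n$ of $z$ with
$\diam B_n\to0$ and $\sup_{h\in\tilde H_0}s(hB_n)\to0$. If $z$ were not
escaping for $\tilde H$, there would be $g_n\in\tilde H$ with $s(g_nB_n)$
bounded away from 0. Along a subsequence $g_n=c_nh_n$ as above. This is
impossible, because the $c_n$ are equicontinuous and $s(h_nB_n)\to0$.
\end{proof}

In the remaining examples $X$ is a tree, so that $Z=\p X$ and
$\maps(X)=\Homeo(Z)$. Every compact, totally disconnected metrizable space
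arises in this way. The first example shows that neither half of (iii) can be
omitted.

\begin{example}
If $Z$ is a Cantor set, every point is conical for $\Homeo(Z)$. This group is
not a convergence group, by Lemma \ref{null}.

If $Z=\Z\cup\{\infty\}$, the shift $n\mapsto n+1$ generates a convergence group
for which $\infty$ is not conical. A small clopen neighborhood $B$ of $\infty$
can be shifted so that $\max B^*=0$. Then $B$ contains $1$ and $\infty$, and
$B^*$ contains the isolated point $0$ and another point. The size of this
translate is bounded below, so $\infty$ is not escaping. The shift is therefore
not realizable.
\end{example}

One might hope to replace the second half of (iii) by a condition on finitely
generated subgroups. A classical group of Kurosh shows that this is impossible.

\begin{example}\label{kurosh}
{\it There is a convergence group $\Lambda<\Homeo(Z)$ that is not realizable,
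although all its finitely generated subgroups are.} Let
$$\Lambda=\langle a_0,a_1,b_1,a_2,b_2,\dots\mid a_{n-1}=[a_n,b_n],\
n\geq1\rangle .$$
It is the increasing union of the free groups
$L_n=\langle b_1,\dots,b_n,a_n\rangle$. It is not free, since $a_0\neq1$ lies
in every term of the lower central series. We have
$\Lambda=\langle b_1\rangle*\dots*\langle b_n\rangle*\Lambda_n$, where
$\Lambda_n=\langle a_n,a_{n+1},b_{n+1},\dots\rangle$. Let $T_n$ be the
Bass--Serre tree with vertex set $\Lambda/\Lambda_n$ and $n$ free orbits of
edges. Then $T_{n+1}$ collapses onto $T_n$. The stabilizers in $L_n$ of
vertices of $T_n$ are trivial or conjugate to $\langle a_n\rangle$, and $a_n$
is hyperbolic on $T_{n+1}$. So $L_n$ acts freely on $T_{n+1}$.

The preimages in $\Lambda$ of cuts of the trees $T_n$ form a countable Boolean
algebra. Let $Z$ be its Stone space. Every nontrivial element of $\Lambda$ is
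hyperbolic on some $T_n$, so it has an infinite orbit of clopen sets. Thus
$\Lambda<\Homeo(Z)$, and a realization would be a free action on a tree. Hence
$\Lambda$ is not realizable.

To check the convergence property, let $g_j\in\Lambda$ be distinct. Elements of
$\Lambda$ define points of $Z$, and we may assume that $g_j^{-1}\to a$ and
$g_j\to b$. Let $A,B$ be clopen with $a\notin A$ and $b\in B$. We show that
$g_jA\subseteq B$ for large $j$. Regard $A,B$ as cuts of some $T_n$, and let
$S$ be a finite subtree containing $\delta A$, $\delta B$ and the vertex
$v=\Lambda_n$. For large $j$ the trees $S$ and $g_jS$ share no edge, and
$g_jv\in B$ and $v\notin g_jA$. So all vertices of $g_jS$ lie in $B$, and no
vertex of $S$ lies in $g_jA$. The shortest path from a vertex $x\in g_jA$ to
$S$ must use an edge of $g_jS$, and it uses no edge of $\delta B$. Hence
$x\in B$.

Finally, let $M\subset T_{n+1}$ be the minimal subtree of $L_n$. It is locally
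finite and has finitely many orbits of edges. Each point of $Z$ orients the
edges of $M$, and so determines a vertex or an end of $M$. The points that
determine a vertex $w$ form a clopen set $U_w$, and $L_n$ permutes these sets
freely. Choose equivariantly a basis of each $U_w$ in which any two clopen sets
are disjoint or comparable. Add the clopen sets given by the edges of $M$, and
close under complements. This is an $L_n$-invariant nested family. By Lemma
\ref{null}, the sets given by the edges along a ray in $M$ have diameter
tending to 0, so the family is a basis. By Proposition \ref{translate}, $L_n$
is realizable.
\end{example}

\end{document}
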